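\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Completions of contraction morphisms]
{Completions of contraction morphisms with the same relative Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C22, 14D06.}
\keywords{Completion, contraction morphism, relative Picard number,
non-$\mathbb Q$-factorial varieties}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
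\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a projective contraction of normal varieties with
$\dim X\geq 3$. We prove that $f$ extends, over any given normal
completion of $Y$, to a projective contraction of normal varieties with
the same relative N\'eron--Severi space. There is no assumption on the
characteristic, the singularities or the canonical class, and $Y$ need
not be quasi-projective. This answers the analogue, for arbitrary
varieties of dimension at least three, of a question that Koll\'ar asked
about toric morphisms. The construction also shows that every
non-trivial contraction is locally, up to a factor $\mathbb A^1$, a
piece of an extremal contraction of complete varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fujino \cite[Theorem 2.11]{fujino} proved that a toric extremal
contraction has an equivariant completion whose relative Picard number
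is again one. This allowed him to carry Reid's description of toric
contractions \cite{reid} over to non-complete varieties, and to turn
local examples into global ones. Koll\'ar asked whether a toric
contraction of relative Picard number $\rho\geq 2$ can also be completed
equivariantly without changing $\rho$ (see
\cite[Question 2.14]{fujino}).

The problem makes sense for all varieties. Let $f:X\to Y$ be a
projective contraction of normal varieties. Nagata's theorem
\cite{nagata} gives a diagram
$$
\begin{matrix}
X&\subset&\overline X\\
{\scriptstyle f}\downarrow\ \ & &\ \ \downarrow{\scriptstyle\overline f}\\
Y&\subset&\overline Y
\end{matrix}
$$
with $\overline X$ and $\overline Y$ normal and complete. It gives no
control over line bundles. Some line bundles on $X$ may fail to extend.
If we blow up until they do, the boundary carries new ones. The method
of \cite{fujino} is to remove the new classes by the Minimal Model
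Program (MMP). For a general $f$ no such program is available, and the
unwanted boundary components need not be contractible.

Our main result, Theorem \ref{main}, says that the problem can
nevertheless be solved. \emph{If $\dim X\geq 3$, then for every normal
completion $\overline Y$ of $Y$ we can choose a normal $\overline X$ and
a projective $\overline f$ so that the restriction map
$$
N^1(\overline X/\overline Y)\longrightarrow N^1(X/Y)
$$
is an isomorphism.} This holds in every characteristic and for every
value of $\rho(X/Y)$. The completion of the target is prescribed in
advance, whereas the MMP has to modify it.

The proof goes in the direction opposite to the MMP. We first add new
boundary divisors by blowing up general ample divisors of the old
boundary. After that, each fiber of the old boundary can be contracted
to a point. The resulting singularity is usually far from
$\QQ$-factorial, and we can determine which divisors remain Cartier. For
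a single ample class, the operation is a form of the deformation to the
normal cone \cite[Chapter 5]{fulton} and of Pinkham's sweeping out of a
cone by hyperplane sections \cite{pinkham}. What we add is a version for
several classes at once, the computation of its Picard group, and an
induction over the strata of $\overline Y\setminus Y$. The examples in
\cite[Section 4]{fujino} already show that non-$\QQ$-factorial points
can keep the relative Picard number small. In a different direction,
Hacon and Xu \cite{hx} constructed completions that preserve log
canonical singularities.

We state plainly what is not proved here. Our completions depend on
general sections, so they are not equivariant: we treat the
non-equivariant analogue of Koll\'ar's question. We preserve the space
$N^1$, but we do not claim to preserve the nef cone. Surfaces fibered
over curves are not covered. Finally, $\overline X$ is only normal. This
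last restriction has a reason: even if $X$ is smooth, $\overline X$
cannot in general be klt.

\medskip

The paper is organized as follows. Section \ref{sec2} contains the
construction and the proof of the main theorem. In Section \ref{sec3} we
apply it to extremal contractions and show that, without
$\QQ$-factoriality, they have no special local structure. We also
explain that, for contractions of Fano type in characteristic zero, the
MMP gives $\QQ$-factorial klt completions. Section \ref{sec4} gives
examples.

\begin{notation}
We work over an algebraically closed field $k$.

(i) A morphism is \emph{projective} if it is proper and has a relatively
ample line bundle. A \emph{contraction} is a projective morphism
$f:X\to Y$ of normal varieties with $f_*\OO_X=\OO_Y$. We write
$X_U:=f^{-1}(U)$ for $U\subset Y$ open.

(ii) $N^1(X/Y)$ is the quotient of $\Pic(X)\otimes\QQ$ by the elements
that have degree zero on every curve contracted by $f$. Its dimension
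$\rho(X/Y)$ is finite. We use additive notation in $\Pic(X)\otimes\QQ$.

(iii) Let $W$ be a normal variety containing $Y$ as an open subset. An
\emph{extension} of $f$ over $W$ is a contraction $g:V\to W$ whose
restriction over $Y$ is $f$. It is a \emph{completion} of $f$ if $W$ is
complete.
\end{notation}

\section{Completions of contraction morphisms}\label{sec2}

We need two preliminary lemmas. The first is a standard descent
statement.

\begin{lem}\label{descent}
Let $p:V_1\to V_0$ be a contraction such that the scheme-theoretic fiber
over each closed point is a reduced point or $\PP^1$. If a line bundle
$M$ on $V_1$ has degree zero on every one-dimensional fiber, then $M$ is
the pull-back of a line bundle on $V_0$.
\end{lem}

\begin{proof}
Let $F$ be the fiber over a closed point $x$ and $\mathcal I$ its ideal
sheaf. Then $M|_F\simeq\OO_F$. Each $\mathcal I^m/\mathcal I^{m+1}$ is a
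quotient of a free $\OO_F$-module and $\dim F\leq 1$, so
$H^1(F,M\otimes\mathcal I^m/\mathcal I^{m+1})=0$. Hence a generator of
$M|_F$ lifts successively to all infinitesimal neighborhoods of $F$. By
the theorem on formal functions, it lifts to a section of $M$ over a
neighborhood of $x$. Since $p$ is proper, $M$ is trivial over a smaller
neighborhood of $x$. As $p_*\OO_{V_1}=\OO_{V_0}$, the sheaf $p_*M$ is
invertible and $p^*p_*M\simeq M$.
\end{proof}

The assumption on the dimension enters only through part (iii) of the
next lemma.

\begin{lem}\label{general}
Let $V$ be a normal quasi-projective variety of dimension $n\geq 3$, and
let $D\neq 0$ be an effective Cartier divisor with connected support.
Let $H_1,\dots,H_r$ be very ample line bundles on $V$. Then there are
sections $h_i\in H^0(V,H_i)$ such that the schemes
$$
Z_J:=D\cap\{h_j=0 \text{ for all } j\in J\},\qquad J\subset\{1,\dots,r\},
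$$
have the following properties.
\begin{enumerate}
\item[(i)] $Z_J$ is empty, or has pure dimension $n-1-|J|$ and no
embedded points. In particular, $h_i$ is a non-zero-divisor on $Z_J$ for
$i\notin J$.
\item[(ii)] If $x$ is a generic point of $Z_J$, then the maximal ideal
of $\OO_{V,x}$ is generated by the $h_j$ with $j\in J$ and one element
$z$ that divides a local equation of $D$.
\item[(iii)] $Z_i:=Z_{\{i\}}$ is non-empty and connected for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $h_1,h_2,\dots$ in this order as general hyperplane sections.
Since $V$ is normal, $D$ has no embedded points. This property passes to
general hyperplane sections (see \cite[Section 3.4]{fov}), so (i) holds.

Let $D^\circ\subset D_{\red}$ be the open set where both $V$ and
$D_{\red}$ are smooth. Its complement in $D_{\red}$ has dimension at
most $n-2$, so the generic points of $Z_J$ lie in $D^\circ$. By
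Bertini's theorem, the $h_j$ with $j\in J$ cut out a smooth subscheme of
$D^\circ$. Thus (ii) holds with $z$ a local equation of $D_{\red}$.

For (iii), suppose that the components of $D$ are divided into two
non-empty groups whose unions $D'$ and $D''$ meet in a finite set. There
is a point $x\in D'\cap D''$ because $D$ is connected. Then the
punctured spectrum of $\widehat{\OO}_{D,x}$ is disconnected. However,
$\widehat{\OO}_{V,x}$ is a complete local domain of dimension at least
three. By Grothendieck's connectedness theorem
\cite[XIII, Th\'eor\`eme 2.1]{sga2}, the zero locus of one element in
the punctured spectrum of such a ring is connected. This is a
contradiction.

Therefore any two components of $D$ are joined by a chain of components
in which consecutive members meet in positive dimension. A general
hyperplane meets each of these intersections. It meets each component in
a non-empty irreducible set, because the components have dimension at
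least two (see \cite[Th\'eor\`eme 6.3]{jouanolou}). So $Z_i$ is
connected.
\end{proof}

\begin{defn}
Let $g:V\to W$ be a contraction and $D$ an effective Cartier divisor on
$V$. A line bundle $\kappa$ on $V$ is \emph{$D$-trivial} if $W$ is
covered by open sets $U$ such that $\kappa$ is trivial on the scheme
$D\cap V_U$.
\end{defn}

The $D$-trivial line bundles form a subgroup of $\Pic(V)$. They have
degree zero on every curve in $D$ that is contracted by $g$. The
following proposition is the key step. It modifies $V$ along $D$ so
that, modulo $D$-trivial bundles, only the classes that we select remain
Cartier.

\begin{prop}\label{key}
Let $g:V\to W$ be a contraction with $n:=\dim V\geq 3$. Let $B\subset W$
be a non-empty connected closed subset contained in an affine open set
$U$, and let $D$ be an effective Cartier divisor with
$\Supp D=g^{-1}(B)$. Let $H_1,\dots,H_r$ be $g$-ample line bundles, where
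$r\geq 1$, and let $\kappa_1,\dots,\kappa_s$ be $D$-trivial line bundles.

Then there exist an extension $g':V'\to W$ of
$V\setminus D\to W\setminus B$ and elements
$H'_1,\dots,H'_r\in\Pic(V')\otimes\QQ$ with the following properties.
\begin{enumerate}
\item[(a)] $H'_i=H_i$ on $V\setminus D$, and each
$\kappa_j|_{V\setminus D}$ extends to a line bundle on $V'$.
\item[(b)] For every $M\in\Pic(V')$ there are $a_1,\dots,a_r\in\QQ$ and
a $D$-trivial line bundle $\kappa$ on $V$ such that
$$
M-\sum_i a_iH'_i
$$
equals $\kappa$ on $V\setminus D$ and has degree zero on every curve
that $g'$ contracts to a point of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa_0:=\OO_V$. We may replace each $H_i$ by a positive multiple.
So we assume that $H_i$ is very ample on $V_U$, that
$H_i\otimes\kappa_j(-D)$ is $g$-generated, and that
\begin{equation}\label{vanishing}
R^1g_*\bigl(H_i\otimes\kappa_j(-D)\bigr)=0
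\end{equation}
for $1\leq i\leq r$ and $0\leq j\leq s$. Choose $h_i\in H^0(V_U,H_i)$ as
in Lemma \ref{general}, and let $t$ be the canonical section of
$\OO_V(D)$.

\smallskip
\emph{Step 1: the blow-up.}
Let $P_i\to V_U$ be the $\PP^1$-bundle of lines in
$H_i\oplus\OO_V(D)$, with local homogeneous coordinates $[u_i:v_i]$. For
$0\leq m\leq r$, consider the closed subscheme of
$P:=P_1\times_{V_U}\cdots\times_{V_U}P_m$ defined by
\begin{equation}\label{equations}
h_iv_i=tu_i\qquad(1\leq i\leq m).
\end{equation}
It maps isomorphically onto $V_U$ away from $D$. We glue it to
$V\setminus D$ and call the result $V_m$. This gives proper morphisms
$$
V_r\longrightarrow V_{r-1}\longrightarrow\cdots\longrightarrow V_0=V.
$$
The scheme-theoretic fiber of $V_m\to V_{m-1}$ over a closed point is
$\PP^1$ if that point lies over $Z_m$, and is a reduced point otherwise.

\begin{claim}
Each $V_m$ is a normal variety.
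\end{claim}

Let $E\subset V_m$ be the subscheme $t=0$. In $P$ it is defined by
$t=h_1v_1=\cdots=h_mv_m=0$. For $0\leq l\leq m$ and
$J\subset\{1,\dots,l\}$, let $F_{l,J}\subset P$ be defined by
$$
t=0,\qquad h_i=0\ \ (i\in J),\qquad v_i=0\ \ (i\leq l,\ i\notin J).
$$
It is a bundle over $Z_J$ whose fiber is a product of projective lines.
If $l<m$, then $h_{l+1}$ and $v_{l+1}$ are non-zero-divisors on
$F_{l,J}$ by Lemma \ref{general} (i). So, locally, the quotient of
$\OO_{F_{l,J}}$ by $h_{l+1}v_{l+1}$ is an extension of the structure
sheaves of $F_{l+1,J}$ and $F_{l+1,J\cup\{l+1\}}$. By induction on $l$,
the sequence $t,h_1v_1,\dots,h_lv_l$ is regular, and the quotient of
$\OO_P$ by it locally has a filtration with graded pieces
$\OO_{F_{l,J}}$.

Take $l=m$. Each non-empty $F_{m,J}$ has pure dimension $n-1$ and no
embedded points. Hence the same is true of $E$, and every generic point
of $E$ is a generic point of some $F_{m,J}$. The sequence consisting of
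$t$ and the $h_iv_i-tu_i$ is regular at the points of $E$, and a regular
sequence in a local ring can be permuted. So $t$ is a non-zero-divisor
on $V_m$. Since $V_m\setminus E\simeq V\setminus D$, it follows that
$V_m$ is integral and satisfies Serre's condition $S_2$.

Let $p$ be a generic point of $F_{m,J}$. It lies over a generic point
$x$ of $Z_J$, and $h_i(x)\neq 0$ for $i\notin J$. The fiber of $V_m\to V$
over $x$ is therefore $(\PP^1_{k(x)})^{|J|}$, and $p$ is its generic
point. So the maximal ideal of $\OO_{V_m,p}$ is generated by that of
$\OO_{V,x}$, that is, by the element $z$ of Lemma \ref{general} (ii) and
the $h_j$ with $j\in J$. For such $j$, the coordinate $v_j$ does not
vanish at $p$. Then \eqref{equations} shows that $h_j$ is divisible by
$t$, and hence by $z$. Thus the maximal ideal is principal, and $V_m$ is
regular in codimension one. This proves the claim.

\smallskip
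\emph{Step 2: line bundles on the blow-up.}
Let $\pi:V_r\to V$ be the projection. Let $\mathcal I_i\subset\OO_V$ be
the ideal sheaf of $Z_i$, which is generated by $h_i$ and $t$ on $V_U$.
The ideal $\mathcal I_i\OO_{V_i}$ is invertible, and over $V_U$ it is
the restriction of $\OO_{P_i}(1)$. Let $\widetilde H_i$ be its tensor
product with the pull-back of $H_i$. We use the same symbol for the
pull-back of $\widetilde H_i$ to $V_r$. Note that $\widetilde H_i$ has
degree one on the one-dimensional fibers of $V_i\to V_{i-1}$.

These fibers form a $\PP^1$-bundle over the inverse image of $Z_i$ in
$V_{i-1}$. This inverse image is connected, because $Z_i$ is connected
and $V_{i-1}\to V$ is proper with connected fibers. Hence a line bundle
on $V_i$ has the same degree on all of them. Applying Lemma
\ref{descent} for $i=r,r-1,\dots,1$, we see that every line bundle on
$V_r$ has the form
\begin{equation}\label{pic}
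\pi^*\kappa\otimes\widetilde H_1^{a_1}\otimes\cdots\otimes
\widetilde H_r^{a_r},\qquad \kappa\in\Pic(V),\quad a_i\in\mathbb Z.
\end{equation}

Let $\widetilde D\subset V_r$ be the subscheme $v_1=\cdots=v_r=0$. On
this locus the equations \eqref{equations} reduce to $t=0$. So $\pi$
induces an isomorphism of schemes $\widetilde D\simeq D$. Where
$u_i\neq 0$, the ideal $\mathcal I_i\OO_{V_r}$ is generated by $h_i$.
Therefore
\begin{equation}\label{trivial}
\widetilde H_i|_{\widetilde D}\simeq\OO_{\widetilde D}.
\end{equation}

\smallskip
\emph{Step 3: the contraction.}
We show that $G_{ij}:=\widetilde H_i\otimes\pi^*\kappa_j$ is generated
over $W$. It suffices to show that
$H_i\otimes\kappa_j\otimes\mathcal I_i$ is $g$-generated, which is clear
over $W\setminus B$. Let $U'\subset U$ be an affine open set such that
$\kappa_j$ has a generator $e$ on $D\cap V_{U'}$. By \eqref{vanishing},
$h_ie$ lifts to a section $\sigma$ of $H_i\otimes\kappa_j$ on $V_{U'}$.
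Then $\sigma$ and the elements of
$$
t\cdot H^0\bigl(V_{U'},H_i\otimes\kappa_j(-D)\bigr)
$$
generate $H_i\otimes\kappa_j\otimes\mathcal I_i$ on $V_{U'}$, as
required.

Take the product over $W$ of the morphisms defined by the $G_{ij}$, and
let $\varphi:V_r\to V'$ be the part with connected fibers of its Stein
factorization. Then $g':V'\to W$ is a contraction, we have
$G_{ij}\simeq\varphi^*G'_{ij}$ for line bundles $G'_{ij}$ on $V'$, and
$\bigotimes G'_{ij}$ is $g'$-ample. Since $H_1$ is $g$-ample, $\varphi$
is an isomorphism over $W\setminus B$. We put $H'_i:=G'_{i0}$. The line
bundle $G'_{1j}\otimes(G'_{10})^{-1}$ extends
$\kappa_j|_{V\setminus D}$. This proves (a).

By \eqref{trivial}, each $G_{ij}$ has degree zero on the curves in
$\widetilde D$ that are contracted to points of $W$. So $\varphi$
contracts all these curves, and the scheme-theoretic image $S$ of
$\widetilde D$ in $V'$ is finite over $W$. A line bundle on the spectrum
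of a semi-local ring is trivial. Hence every line bundle on $S$ is
trivial locally over $W$.

Let $M\in\Pic(V')$, and write $\varphi^*M$ in the form \eqref{pic}. By
\eqref{trivial}, $\kappa|_D\simeq(\varphi^*M)|_{\widetilde D}$, and this
is the pull-back of $M|_S$. Thus $\kappa$ is $D$-trivial. The equality
$$
\varphi^*\Bigl(M-\sum_i a_iH'_i\Bigr)=\pi^*\kappa
$$
now gives (b).
\end{proof}

Next we extend a contraction across one stratum of the boundary.

\begin{prop}\label{one}
Let $f:X\to Y$ be a contraction with $\dim X\geq 3$. Let $W$ be a normal
variety containing $Y$ as an open subset. Assume that $B:=W\setminus Y$
is non-empty, connected, and contained in an affine open subset of $W$.
Then $f$ has an extension $g':V'\to W$ such that
$N^1(V'/W)\to N^1(X/Y)$ is an isomorphism.
\end{prop}

\begin{proof}
Choose $f$-very ample line bundles $L_1,\dots,L_q$, with $q\geq 1$, whose
classes span $N^1(X/Y)$. Let $\Sigma\subset W$ be the closure of the set
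of points of $Y$ over which the fiber of $f$ has positive dimension.

\smallskip
\emph{Step 1: a first extension.}
We construct an extension $g:V\to W$ to which all the $L_i$ extend,
together with an effective Cartier divisor $D$ whose support is
$g^{-1}(B)$.

Suppose that $\Sigma$ meets $B$. Extend $f_*L_i$ to a coherent sheaf
$\mathcal E_i$ on $W$, and take the closure of $X$ in
$\PP(\mathcal E_1)\times_W\cdots\times_W\PP(\mathcal E_q)$. Let $V$ be
the normalized blow-up of this closure along the inverse image of $B$,
and let $D$ be the exceptional Cartier divisor.

Suppose that $\Sigma$ does not meet $B$. Put $U_0:=W\setminus\Sigma$.
Then $f$ is an isomorphism over $U_0\setminus B$. Regard $L_i$ as an
invertible fractional ideal on $U_0\setminus B$, and extend it to a
coherent fractional ideal $\mathcal J_i$ on $U_0$. The ideal
$$
\mathfrak a:=\mathcal I_B\cdot\prod_i\mathcal J_i\cdot
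(\OO_{U_0}:\mathcal J_i)
$$
has zero set $B$. On its normalized blow-up every $\mathcal J_i$ becomes
invertible, since it is a factor of an invertible ideal. Let $V$ be
obtained by gluing this normalized blow-up to $X$, and define $D$ by
$\mathfrak a\OO_V=\OO_V(-D)$. As $-D$ is ample over $U_0$ and $L_1$ is
ample over $Y$, the morphism $g$ is projective. After replacing
$\mathfrak a$ by a power, we may assume that $R^pg_*\OO_V(-mD)=0$ on
$U_0$ for all $p,m\geq 1$. Then
\begin{equation}\label{thick}
R^1g_*\OO_D(-mD)=0\qquad\text{for all } m\geq 1.
\end{equation}

In both cases, let $T\subset N^1(X/Y)$ be the subspace spanned by the
restrictions of the $D$-trivial line bundles on $V$.

\smallskip
\emph{Step 2: the case $T\neq N^1(X/Y)$.}
The restrictions of the $g$-ample line bundles span $N^1(X/Y)$. So we
can choose $g$-ample $H_1,\dots,H_r$ whose classes form a basis of
$N^1(X/Y)/T$, and we have $r\geq 1$. We also choose $D$-trivial line
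bundles $\kappa_1,\dots,\kappa_s$ whose classes span $T$. Let
$g':V'\to W$ be given by Proposition \ref{key}.

By (a), the map $N^1(V'/W)\to N^1(X/Y)$ is surjective. Let
$M\in\Pic(V')$ be numerically trivial over $Y$, and take $a_i$ and
$\kappa$ as in (b). Then $\sum a_iH_i=-\kappa$ in $N^1(X/Y)$. The right
side lies in $T$, so every $a_i$ is zero. By (b) again, $M$ has degree
zero on all curves contracted to points of $B$. Hence the map is also
injective.

\smallskip
\emph{Step 3: the case $T=N^1(X/Y)$.}
We first show that $\Sigma$ does not meet $B$. Otherwise there is an
irreducible closed curve $C\subset\Sigma$ that meets both $B$ and $Y$,
and there is an irreducible closed surface $Q\subset V$ with $g(Q)=C$.
The induced morphism of normalizations $Q^\nu\to C^\nu$ is proper and
flat, so a line bundle has the same degree on all its fibers. A
$D$-trivial bundle has degree zero on the fibers lying over $B$, and
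therefore on those lying over $Y$. But $L_1$ has positive degree on the
latter. This contradicts $L_1\in T$.

So we are in the second case of Step 1. Let $V'$ be obtained by gluing
$X$ and $U_0$ along $U_0\setminus B$. Let $\kappa$ be a $D$-trivial line
bundle on $V$, and take a generator of $\kappa|_D$ over an affine
neighborhood of a point $b\in B$. By \eqref{thick}, it lifts
successively to all the schemes $mD$. Since
$\OO_V(-mD)=\mathfrak a^m\OO_V$, the theorem on formal functions shows
that it lifts to a section of $\kappa$. Thus $\kappa$ is trivial over a
neighborhood of $b$. It follows that $\kappa|_X$ extends to $V'$.

Consequently, the line bundles on $V'$ span $N^1(X/Y)$. In particular,
one of them is ample over $Y$. It is then ample over $W$, because
$V'\to W$ is an isomorphism over $U_0$. So $V'\to W$ is a contraction.
It contracts exactly the same curves as $f$, and hence
$N^1(V'/W)\simeq N^1(X/Y)$.
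\end{proof}

We can now prove the main theorem.

\begin{thm}[Completions with the same relative Picard number]\label{main}
Let $f:X\to Y$ be a contraction with $\dim X\geq 3$, and let
$\overline Y$ be any normal complete variety containing $Y$ as an open
subset. Then there exists a morphism
$\overline f:\overline X\to\overline Y$ such that
\begin{enumerate}
\item[(i)] $\overline X$ is a normal complete variety,
$\overline f^{-1}(Y)=X$, and $\overline f|_X=f$,
\item[(ii)] $\overline f$ is projective and
$\overline f_*\OO_{\overline X}=\OO_{\overline Y}$, and
\item[(iii)] the restriction map
$N^1(\overline X/\overline Y)\to N^1(X/Y)$ is an isomorphism.
\end{enumerate}
In particular, $\rho(\overline X/\overline Y)=\rho(X/Y)$. If
$\overline Y$ is projective, then so is $\overline X$.
\end{thm}

\begin{proof}
If $Y\neq\overline Y$, choose an affine open set $U\subset\overline Y$
such that $U\setminus Y$ is non-empty and irreducible. Proposition
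\ref{one} extends $f$ over $Y\cup U$ without changing $N^1$. We replace
$f$ by this extension and repeat. Since $\overline Y$ is noetherian, we
reach $\overline Y$ after finitely many steps.
\end{proof}

\begin{rem}
Connectedness of the fibers is not essential. For any projective
morphism from a normal variety of dimension at least three, we can apply
the theorem to its Stein factorization, because a finite morphism does
not affect $N^1$.
\end{rem}

When $X$ is a surface, the schemes $Z_i$ are finite, and each of their
points contributes its own class in \eqref{pic}. When a group acts,
there are usually too few semi-invariant sections for Lemma
\ref{general}. So our method leaves the following open.

\begin{que}
Does Theorem \ref{main} hold for normal surfaces fibered over curves?
Does it hold equivariantly for every connected linear algebraic group,
if we are allowed to choose $\overline Y$?
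\end{que}

\section{Applications and the case of Fano type}\label{sec3}

The first consequence is a version of parts (i) and (ii) of
\cite[Theorem 2.11]{fujino} for varieties without a torus action.

\begin{cor}\label{extremal}
Let $\varphi:X\to W$ be a contraction of quasi-projective varieties with
$\dim X\geq 3$ and $\rho(X/W)=1$. Let $\overline W$ be any normal
projective completion of $W$. Then $\varphi$ extends to the contraction
$\overline X\to\overline W$ of an extremal ray of the closed cone of
curves of a normal projective variety $\overline X$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}. The pull-back $A$ of an ample divisor on
$\overline W$ cuts out an extremal face of $\overline{NE}(\overline X)$.
If $M$ is relatively ample, then $M+mA$ is ample for $m\gg 0$, so $M$ is
positive on the non-zero classes of this face. Applying this to $M+sN$
for all $s\in\QQ$, we see that every relatively numerically trivial $N$
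vanishes on the face. Since $\rho(\overline X/\overline W)=1$, the face
is a ray.
\end{proof}

A toric extremal contraction from a $\QQ$-factorial variety has a very
restricted local structure (see \cite{reid} and
\cite[Theorem 3.2]{fujino}). The examples in \cite[Section 4]{fujino}
suggest that little of this survives without $\QQ$-factoriality. Among
all normal varieties, nothing survives.

\begin{thm}\label{local}
Let $f:X\to Y$ be a contraction onto an affine variety, where
$\dim X\geq 2$. Assume that $f$ is not an isomorphism. Then
$$
f\times\mathrm{id}:X\times\mathbb A^1\longrightarrow Y\times\mathbb A^1
$$
has a completion whose relative Picard number is one.
\end{thm}

\begin{proof}
Put $V:=X\times\PP^1$, $W:=Y\times\PP^1$, $B:=Y\times\{\infty\}$ and
$D:=X\times\{\infty\}$. Apply Proposition \ref{key} with a single
relatively ample line bundle $H_1$ and with $s=0$. Every curve
contracted by $V\to W$ can be moved into $D$. So a $D$-trivial line
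bundle is numerically trivial over $W$. By property (b), $N^1(V'/W)$ is
spanned by $H'_1$. It is not zero because $f$ contracts a curve. We
conclude by applying Theorem \ref{main} to $V'\to W$.
\end{proof}

Where the MMP is available, we can obtain better singularities at the
price of changing the completion of the target. Recall that $X$ is
\emph{of Fano type} over $Y$ if there is a $\QQ$-divisor $\Delta$, big
over $Y$, such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_{\QQ,Y}0$.
The proof of the next theorem adapts the argument of
\cite[Theorem 2.11]{fujino}, and its first step is standard
(cf.~\cite{hx}).

\begin{thm}\label{fano}
Assume that $k$ has characteristic zero. Let $f:X\to Y$ be a contraction
of quasi-projective varieties such that $X$ is $\QQ$-factorial and of
Fano type over $Y$. Then $f$ has a completion
$\overline f:\overline X\to\overline Y$ such that $\overline X$ and
$\overline Y$ are projective, $\overline X$ is $\QQ$-factorial and of
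Fano type over $\overline Y$, and
$N^1(\overline X/\overline Y)\simeq N^1(X/Y)$.
\end{thm}

\begin{proof}
We use the following results of \cite{bchm}. A klt pair whose boundary
is relatively big and whose log canonical divisor is relatively
pseudo-effective has a $\QQ$-factorial good minimal model. Consequently,
if $V$ is $\QQ$-factorial and of Fano type over $W$, then every divisor
that is nef over $W$ is semi-ample over $W$, and for every divisor that
is pseudo-effective over $W$ there is an MMP over $W$ that makes it nef.
The outcome is again $\QQ$-factorial and of Fano type over $W$.

\smallskip
\emph{Step 1.}
Take $\Delta$ as in the definition, a completion $X_0\to W_0$ of $f$ by
projective varieties, and a log resolution $\mu:Z\to X_0$ of $X_0$ and
the closure of $\Delta$. Let $\Theta$ be the strict transform of this
closure plus $(1-\varepsilon)$ times the reduced exceptional divisor,
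where $\varepsilon>0$ is a small rational number. Then $(Z,\Theta)$ is
klt and $\Theta$ is big over $W_0$. Over $Y$ we have
$$
K_Z+\Theta=\mu^*(K_X+\Delta)+F,
$$
where $F$ is effective and its support is the exceptional divisor of
$\mu$ over $X$.

Let $Z'$ be a good minimal model of $(Z,\Theta)$ over $W_0$, and let
$Z'\to W$ be the contraction defined by its log canonical divisor. Then
$Z'$ is of Fano type over $W$. Moreover, $W\to W_0$ is an isomorphism
over $Y$, and $Z'_Y$ is isomorphic to $X$ in codimension one. Run an MMP
over $W$ for the closure in $Z'$ of an $f$-ample divisor, and let $V$ be
the outcome. Then $V_Y$ has a small projective morphism onto $X$. This
is an isomorphism since $X$ is $\QQ$-factorial. So $V\to W$ is a
completion of $f$ by projective varieties, and $V$ is $\QQ$-factorial
and of Fano type over $W$.

\smallskip
\emph{Step 2.}
Among all such completions, choose $V\to W$ with $\rho(V/W)$ minimal.
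The map $N^1(V/W)\to N^1(X/Y)$ is surjective because $V$ is
$\QQ$-factorial. Suppose that a divisor $M$ represents a non-zero element
of the kernel. Then $M|_X\sim_{\QQ,Y}0$ by semi-ampleness, so $M$ is
pseudo-effective over $W$. Run an MMP for $M$ over $W$. It contracts only
curves on which $M$ is negative, so it is an isomorphism over $Y$. On its
outcome $V'$, the transform $M'$ defines a contraction $V'\to W'$ over
$W$, and $W'\to W$ is an isomorphism over $Y$. Thus $V'\to W'$ is another
completion of the same kind.

If the MMP contracts a divisor, then
$\rho(V'/W')\leq\rho(V'/W)<\rho(V/W)$. If it does not, then
$\rho(V'/W)=\rho(V/W)$, and $M'$ is non-zero in $N^1(V'/W)$ but zero in
$N^1(V'/W')$. In both cases $\rho(V'/W')<\rho(V/W)$, which contradicts
minimality.
\end{proof}

\section{Examples}\label{sec4}

The first example displays the singularity that Proposition \ref{key}
creates in the simplest case.

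\begin{ex}[Degeneration to a cone]
Let $S$ be a smooth projective surface. Put $V:=S\times\PP^1$,
$W:=\PP^1$ and $D:=S\times\{\infty\}$, and take $r=1$. Then $V_1$ is the
blow-up of $V$ along a smooth ample curve $C\subset D$. Its fiber over
$\infty$ is the union of $\widetilde D\simeq S$ and a ruled surface over
$C$. The morphism $\varphi$ contracts $\widetilde D$ to a point, and the
ruled surface becomes a cone. A line bundle on $V_1$ can descend to $V'$
only if it is trivial on $\widetilde D$. We obtain $\rho(V'/\PP^1)=1$,
although all fibers other than the cone are isomorphic to $S$.
\end{ex}

The second example shows that the singularities in Theorem \ref{main}
cannot be made mild. Thus Theorem \ref{fano} does not extend to
arbitrary contractions, and a method that produces klt varieties cannot
prove Theorem \ref{main}.

\begin{ex}[No klt completion has the same relative Picard number]
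Let $k=\mathbb C$ and $n\geq 3$. Let $S\to C$ be a fibration in curves of
genus two from a smooth projective surface onto a smooth projective
curve. Assume that the fiber over a point $0\in C$ is the union of two
smooth elliptic curves $E_1$ and $E_2$ meeting transversally at one
point. Such a fibration is obtained by smoothing this stable curve. Let
$A$ be an abelian variety of dimension $n-2$. We put
$$
Y:=C\setminus\{0\},\qquad X:=S_Y\times A.
$$
Then $X$ is smooth of dimension $n$. We claim that every completion
$\overline X\to C$ of $X\to Y$ with $\overline X$ klt satisfies
$$
\rho(\overline X/C)\geq\rho(X/Y)+1.
$$

Take a resolution of $\overline X$ on which the birational map
$\overline X\dashrightarrow S\times A$ becomes a morphism. By Hacon and
McKernan \cite{hm}, the fibers of a resolution of a klt variety are
rationally chain connected. Since $(E_1\cup E_2)\times A$ contains no
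rational curves, the fibers lying over $0$ are mapped to points. By
Zariski's main theorem, $\overline X\to S\times A$ is a morphism. Hence
$$
\rho(\overline X/C)\geq\rho(S\times A/C).
$$
The map $N^1(S\times A/C)\to N^1(X/Y)$ is surjective because $S\times A$
is smooth. Its kernel contains the class of $E_1\times A$, which has
degree one on $E_2\times\{a\}$ for $a\in A$. This proves the claim.

On the other hand, Theorem \ref{main} gives a normal completion with
$\rho(\overline X/C)=\rho(X/Y)$.
\end{ex}

\end{document}
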